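\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Coll}{\mathrm{Coll}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Coloring rectangles without choice:\\
an elementary proof of Zapletal's separation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zapletal proved that, relative to an inaccessible cardinal, it is consistent with ZF+DC that $\R^n$ has a countable coloring with no monochromatic rectangle while $\R^{n+1}$ has none. We give a short proof for every $n\ge2$. It uses no algebraic geometry. The two dimensions are separated by the fact that $n+1$ generic points of $\R^{n+1}$ lie on a hyperplane, while any $n+1$ points on a hyperplane of $\R^n$ are affinely dependent.
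\end{abstract}

\section{Introduction}

A \emph{rectangle} is the set of four vertices of a non-degenerate Euclidean rectangle. Let $\Gamma_n$ be the hypergraph of rectangles in $\R^n$. A coloring of a subset of $\R^n$ is \emph{proper} if no rectangle is monochromatic.

\begin{theorem}[Zapletal \cite{Krull}]\label{main}
Let $n\ge2$. If ZFC with an inaccessible cardinal is consistent, then so is ZF+DC together with the following statements:
\begin{enumerate}
\item[(i)] $\R^n$ has a proper coloring with countably many colors;
\item[(ii)] every nonmeager subset of $\R^{n+1}$ contains a rectangle.
\end{enumerate}
In this theory the chromatic number of $\Gamma_n$ is countable and that of $\Gamma_{n+1}$ is not.
\end{theorem}

The last sentence follows from (i), (ii) and the Baire category theorem.

\paragraph{Previous work.}
In ZFC, for each $n\ge2$, the chromatic number of $\Gamma_n$ is countable if and only if the Continuum Hypothesis (CH) holds. This follows from work of Erd\H{o}s and Kakutani \cite{EKa} and of Erd\H{o}s and Komj\'ath \cite{EKo}.

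The only earlier proof of Theorem~\ref{main} that I know is Zapletal's. All comparisons below refer to the arXiv version of \cite{Krull}. That proof develops a Krull dimension for pairs of generic extensions. It uses analytic Noetherian topologies, the Hilbert basis theorem, quantifier elimination for real closed fields, semialgebraic dimension, and the theory of balanced forcing of Larson and Zapletal \cite{GST}. Other forcings for coloring rectangles, also based on fields, appear in \cite{Red,Tri}. Recently Zapletal \cite{Ind} simplified the general theory of balanced forcing and used the new framework to reprove the analogous separation for rational distance graphs.

\paragraph{What is new.}
The contribution is a proof that needs none of the tools just listed. There are two changes.
\begin{enumerate}
\item \emph{The forcing is additive.} Conditions color countable subgroups of $\R^n$, and the ordering refers only to cosets. Real closed fields, algebraic sets and polynomial maps are not needed. Four conditions can be amalgamated as soon as their domains have two simple properties (Lemma~\ref{amalg}).
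\item \emph{One lemma about affine subspaces replaces the dimension theory} of \cite[Sections 2--4]{Krull}. This is Lemma~\ref{key}, and it yields both properties. It is proved by taking $n+1$ copies of one vertex of a generic rectangle.
\end{enumerate}
We assume only basic forcing and the textbook facts about Solovay's model stated in Section~\ref{generic}. No result of \cite{Krull} or \cite{GST} is used. Section~\ref{nec}, which is not needed for the theorem, observes that the inaccessible cardinal cannot be dropped.

\paragraph{What is borrowed.}
The overall plan is that of \cite{GST,Krull}: force over Solovay's model with countable colorings, and amalgamate four conditions attached to the vertices of a generic rectangle. From \cite[Section 6]{Krull} I also take the idea of making extensions injective with small range on certain classes, and the nearest-point step in Lemma~\ref{AB}. A similar notion of small range occurs in \cite{Red}. A duplication argument occurs in \cite[Theorem 4.5]{Krull}. There it is applied to two vertices with a third held fixed, whereas we duplicate one vertex and hold two fixed.

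\section{The forcing}

Fix $n\ge2$. In this section we use only one property of rectangles: the vertices, in any order, satisfy a relation
\begin{equation}\label{rel}
\pm y_0\pm y_1\pm y_2\pm y_3=0 .
\end{equation}

Let $D$ be an additive subgroup of $\R^n$. A \emph{$D$-class} is a set
\[
\pm y+D=(y+D)\cup(-y+D),\qquad y\notin D .
\]
The $D$-classes partition $\R^n\setminus D$. We use $\omega\times\omega$ as the set of colors. A coloring is \emph{thin} on a set $C$ if it is injective on $C$ and, for each $m$, only finitely many points of $C$ have a color in $\{m\}\times\omega$.

Let $P$ be the set of proper colorings $p\colon D_p\to\omega\times\omega$, where $D_p$ is a countable subgroup of $\R^n$. Put $q\le p$ if $q\supseteq p$ and $q$ is thin on every $D_p$-class contained in $D_q$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $P$ is a partial order, and the union of a nonempty countable chain is a lower bound for it.
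\item[(b)] For all $p\in P$ and $y\in\R^n$ there is $q\le p$ with $y\in D_q$.
\item[(c)] Under ZFC+CH, every $p\in P$ extends to a proper coloring $c\colon\R^n\to\omega\times\omega$ that is thin on every $D_p$-class.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $r\le q\le p$, then a $D_p$-class in $D_r$ is contained either in $D_q$ or in a single $D_q$-class. In both cases $r$ is thin on it, so $r\le p$. Now let $r$ be the union of a chain containing $p$. It is a proper coloring of a group. A $D_p$-class in that group meets $D_q$ for some $q\le p$ in the chain. It is then contained in $D_q$, so $r$ is thin on it.

(b) Let $D_q$ be the group generated by $D_p$ and $y$. List $D_q\setminus D_p$ without repetition as $z_0,z_1,\dots$, and extend $p$ by $q(z_m)=(m,0)$. By \eqref{rel}, a rectangle not contained in $D_p$ has at least two vertices outside $D_p$. So $q$ is proper, and clearly $q\le p$.

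(c) Use (a) and (b) to build a descending $\omega_1$-sequence starting with $p$ whose domains cover $\R^n$. Its union works, by the argument for (a).
\end{proof}

\begin{lemma}[Amalgamation]\label{amalg}
Let $p_0,p_1,p_2,p_3\le c$ in $P$. Write $D=D_c$, $D_i=D_{p_i}$ and $D_i^*=D_i\setminus D$. Suppose that
\begin{enumerate}
\item[(A)] $D_i\cap(D_j+D_k)=D$ whenever $i,j,k$ are distinct;
\item[(B)] there is no rectangle $\{y_0,y_1,y_2,y_3\}$ with $y_i\in D_i^*$ for all $i$.
\end{enumerate}
Then $p_0,p_1,p_2,p_3$ have a common lower bound.
\end{lemma}

\begin{proof}
By (A) the sets $D_i^*$ are disjoint, so $\bigcup_ip_i$ is a function. We extend it to a coloring $q$ of $E=D_0+D_1+D_2+D_3$. Call the points of $\bigcup_iD_i$ \emph{old} and the other points of $E$ \emph{new}. For a new point $z$ let
\[
S(z)=\bigcup_{i,j,k\text{ distinct}}D_i^*\cap(\pm z+D_j+D_k).
\]
Two points in the same term of this union have their sum or difference in $D_i\cap(D_j+D_k)=D$. So each nonempty term lies in one $D$-class, on which $p_i$ is thin. Hence, for each $m$, only finitely many colors from $\{m\}\times\omega$ occur on $S(z)$. List the new points without repetition as $z_0,z_1,\dots$, and let $q(z_m)$ be the first color in $\{m\}\times\omega$ that does not occur on $S(z_m)$.

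\emph{The coloring $q$ is thin on every $D_j$-class $C\subseteq E$.} Let $y\in D_i^*$ and $y'\in D_k^*$ be old points of $C$, so that $i,k\ne j$. Since $y\in D_j+D_k$, (A) gives $i=k$. The sum or difference of $y$ and $y'$ therefore lies in $D_i\cap D_j=D$. So the old points of $C$ lie in one $D$-class inside one $D_i$, and $q$ is thin on them. It is also thin on the set of all new points. Finally, if $z\in C$ is new, then every old point of $C$ belongs to $S(z)$ and so differs from $z$ in color.

\emph{The coloring $q$ is proper.} Suppose that some rectangle is monochromatic. If two of its vertices lie in one $D_j$, then by \eqref{rel} the other two lie both in $D_j$ or both in one $D_j$-class. The first is impossible since $p_j$ is proper, and the second is impossible by thinness. So each $D_j$ contains at most one vertex.

New points have distinct colors, so at least three vertices are old. It follows that the old vertices lie outside $D$ and in different sets $D_i^*$. By (B), some vertex $z$ is new. By \eqref{rel} the other three belong to $S(z)$, contrary to the choice of $q(z)$.

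Thus $q\in P$ and $q\le p_j$ for all $j$.
\end{proof}

\section{Generic rectangles}\label{generic}

\subsection*{Solovay's model}

Let $\kappa$ be inaccessible. It remains so in $L$, which we take as the ground model. Let $G\subseteq\Coll(\omega,{<}\kappa)$ be generic over $L$. We work in $L[G]$ and put $W=L(\R)$. A forcing is \emph{small} if it has size less than $\kappa$. A \emph{small model} is a generic extension of $L$ by a small forcing, contained in $L[G]$. We use these standard facts; see \cite{Sol}, \cite[Chapter 26]{Jech} and \cite[Sections 10--11]{Kan}.

\begin{enumerate}
\item[(S1)] $W$ satisfies ZF+DC. Every element of $W$ is definable in $W$ from a real and ordinals. For each real $a$, the model $L[a]$ is small and satisfies CH.
\item[(S2)] If $M$ is a small model and $Q\in M$ is a small forcing, then $\R\cap M$ and $\mathcal P(Q)\cap M$ are countable. So every condition of $Q$ belongs to an $M$-generic filter. The resulting extensions are again small.
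\item[(S3)] $L[G]$ is a $\Coll(\omega,{<}\kappa)$-generic extension of every small model $M$. Every real lies in a $\Coll(\omega,{<}\lambda)$-generic extension of $M$ for some $\lambda<\kappa$. By homogeneity, for each formula $\varphi$ and each tuple $u$ of reals and ordinals in $M$,
\[
W\models\varphi(u)\quad\iff\quad
M\models\text{``$\Coll(\omega,{<}\kappa)$ forces $L(\R)\models\varphi(\check u)$''}.
\]
\end{enumerate}

A point of a Euclidean space is \emph{Cohen over $M$} if it is generic over $M$ for the forcing of rational open boxes. For small $M$ these points form a comeager set. We use the product lemma for forcing without comment.

\subsection*{Flats}

A \emph{flat} is an affine subspace of $\R^n$, possibly empty. It is \emph{defined over $M$} if it is the affine span of finitely many points of $M$. For any flat $F$, let $F_M$ be the affine span of $F\cap M$. Then $F_M\subseteq F$, and $F_M$ is defined over $M$. The next lemma is a standard property of mutual genericity.

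\begin{lemma}\label{mutual}
Let $M\subseteq N$ be small models, and let $g$ be generic over $N$ for a small forcing in $M$. If $y\in\R^n\cap M[g]$ lies on a flat $F$ defined over $N$, then $y\in F_M$. In particular, $\R^n\cap M[g]\cap N\subseteq M$.
\end{lemma}

\begin{proof}
Let $\dot y\in M$ be a name for a point of $\R^n$ whose value is $y$. Let $B$ be a closed rational box containing $y$. Some $r_0\in g$ forces over $N$ that $\dot y\in F\cap B$. In $M$, choose conditions $r_0\ge r_1\ge\cdots$ and rational points $b_1,b_2,\dots$ such that $r_k\Vdash|\dot y-b_k|<1/k$. The sequence $(b_k)$ is Cauchy, and its limit belongs to $M$. Evaluating $\dot y$ by an $N$-generic filter containing $r_k$ shows that $b_k$ is within $1/k$ of $F\cap B$. So the limit lies in $F\cap B\cap M$.

Since $B$ can be arbitrarily small and $F_M$ is closed, $y\in F_M$. For the last assertion take $F=\{y\}$.
\end{proof}

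We identify an affine function $\ell(u)=\alpha\cdot u+\beta$ on $\R^n$ with its coefficients $(\alpha,\beta)\in\R^{n+1}$. Its graph is a hyperplane in $\R^{n+1}$. The following lemma says that $n+1$ generic points on a generic hyperplane are mutually generic in the whole space.

\begin{lemma}\label{interp}
Let $M$ be a small model, and let $(\ell,w_0,\dots,w_n)$ be Cohen over $M$, where $w_j\in\R^n$. Put $z_j=(w_j,\ell(w_j))\in\R^{n+1}$. Then $(z_0,\dots,z_n)$ is Cohen over $M$.
\end{lemma}

\begin{proof}
Exactly one affine function takes prescribed values at $n+1$ affinely independent points of $\R^n$. So $(\ell,w_0,\dots,w_n)\mapsto(z_0,\dots,z_n)$ is a bijection between the two dense open sets on which the $w_j$ are affinely independent. By Cramer's rule it is a homeomorphism. It is coded in $M$, so it preserves Cohen points.
\end{proof}

\subsection*{Rectangles in $\R^{n+1}$}

Fix a small model $M$. Let $X$ be the space of rectangles $(x_0,x_1,x_2,x_3)$ in $\R^{n+1}$, with the vertices listed in cyclic order. It is locally compact, hence a Baire space. Given $\ell=(\alpha,\beta)$, distinct $v,w\in\R^n$ and a real $t\ne0$, put
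\begin{equation}\label{chart}
x_0=(w,\ell(w)),\quad x_1=(v,\ell(v)),\quad
x_2=x_1+t(-\alpha,1),\quad x_3=x_0+t(-\alpha,1).
\end{equation}
This is a rectangle, because $(-\alpha,1)$ is normal to the graph of $\ell$. The formulas give a homeomorphism from the set of such parameters onto the set of rectangles for which $x_2-x_1$ has nonzero last coordinate. That set is open in $X$, and small rotations show that it is dense.

Hence comeagerly many elements of $X$ have the form \eqref{chart} with $(\ell,v,t,w)$ Cohen over $M$. Call a rectangle \emph{generic over $M$} if all eight of its cyclic listings have this form. The eight relabelings are homeomorphisms of $X$, so the generic rectangles are comeager too. In particular, \emph{every nonempty open subset of $\R^{n+1}$ contains a rectangle generic over $M$}. By Lemma~\ref{interp}, applied with $w_0=w$ and further Cohen points $w_1,\dots,w_n$, each vertex of a generic rectangle is Cohen over $M$.

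The next lemma is the only place where the gap between the two dimensions is used.

\begin{lemma}[Key lemma]\label{key}
Let $(x_0,x_1,x_2,x_3)$ be a rectangle in $\R^{n+1}$ generic over $M$. If $y\in\R^n\cap M[x_0]$ lies on a flat $F\subsetneq\R^n$ defined over $M[x_1,x_2]$, then $y\in F_M$. In particular,
\begin{equation}\label{inter}
\R^n\cap M[x_0]\cap M[x_1,x_2]\subseteq M .
\end{equation}
\end{lemma}

\begin{proof}
Write the rectangle as in \eqref{chart} and let $N=M[\ell,v,t]$. Then $x_1,x_2\in N$, and $w$ is Cohen over $N$. Since $x_0$ is Cohen over $M$, we have $y=f(x_0)$ for a Borel function $f\colon\R^{n+1}\to\R^n$ coded in $M$.

Suppose that $y\notin F_M$. The Borel set
\[
\{u\in\R^n: f(u,\ell(u))\in F\setminus F_M\}
\]
is coded in $N$ and contains $w$. By the forcing theorem, there is a box $O$ such that this set contains every point of $O$ that is Cohen over $N$. Choose $(w_0,\dots,w_n)\in O^{n+1}$ Cohen over $N$, and put $z_j=(w_j,\ell(w_j))$. Then
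\[
f(z_0),\dots,f(z_n)\in F\setminus F_M .
\]
Since $\dim F<n$, one of these $n+1$ points, say $f(z_j)$, lies in the affine span $F'\subseteq F$ of the others. The flat $F'$ is defined over $M[z_i:i\ne j]$, and by Lemma~\ref{interp} the point $z_j$ is Cohen over that model. Lemma~\ref{mutual} now gives $f(z_j)\in F'_M\subseteq F_M$, a contradiction.

For \eqref{inter}, take $F=\{y\}$.
\end{proof}

\begin{lemma}\label{AB}
Let $(x_0,x_1,x_2,x_3)$ be a rectangle in $\R^{n+1}$ generic over $M$. Let $Q\in M$ be a small forcing, and let $(h_0,h_1,h_2,h_3)$ be $Q^4$-generic over $M[x_0,x_1,x_2,x_3]$. Then the groups
\[
D=\R^n\cap M,\qquad D_i=\R^n\cap M[x_i][h_i]
\]
satisfy (A) and (B).
\end{lemma}

\begin{proof}
First we dispose of the $h_i$. \emph{If points $y_i\in D_i$ satisfy \eqref{rel}, then $y_i\in M[x_i]$ for each $i$.} Indeed, \eqref{rel} puts $y_i$ in $N=M[x_0,x_1,x_2,x_3][h_j:j\ne i]$. Since $h_i$ is generic over $N$, Lemma~\ref{mutual} applies to $M[x_i]\subseteq N$.

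The hypotheses are invariant under the eight relabelings. These include the exchange of $0$ with $2$, and the exchange of $1$ with $3$.

(A) After relabeling, the three indices are $0,1,2$ in some order. It suffices to show that if $y_0+y_1+y_2=0$ with $y_i\in D_i$, then all three points lie in $M$. The first paragraph, with $y_3=0$, gives $y_i\in M[x_i]$. So $y_0=-y_1-y_2$ lies in $M$ by \eqref{inter}. Symmetrically $y_2\in M$, and hence $y_1\in M$.

(B) Suppose that points $y_i\in D_i\setminus D$ form a rectangle, in some order. Again $y_i\in M[x_i]$. The vertex $y_2$ is adjacent to at least one of $y_1$ and $y_3$. By symmetry we may assume that $y_1y_2$ is a side. Then $y_0y_3$ is the opposite side.

Let $F$ be the hyperplane of $\R^n$ through $y_0$ perpendicular to these two sides. It has normal vector $y_2-y_1$ and passes through $y_1$ or $y_2$, so it is defined over $M[x_1,x_2]$. By Lemma~\ref{key}, $y_0\in F_M$. Since $y_3-y_0$ is perpendicular to $F$, the point $y_0$ is the orthogonal projection of $y_3$ onto $F_M$. As $F_M$ is defined over $M$, this gives $y_0\in M[x_3]$. Now \eqref{inter}, with $1$ and $3$ exchanged, gives $y_0\in M$, a contradiction.
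\end{proof}

\section{Proof of Theorem~\ref{main}}

Conditions of $P$ are coded by reals, so $P$ is the same in $W$ and in $L[G]$. Let $K\subseteq P$ be generic over $W$. We show that $W[K]$ is the required model.

By Lemma~\ref{basic}(a), $P$ is $\sigma$-closed. Since $W$ satisfies DC, the model $W[K]$ has no new reals and satisfies ZF+DC. (As usual, use DC in $W$ to choose a descending sequence of conditions, together with values or names for the successive terms of the sequence in question, and take a lower bound.) By Lemma~\ref{basic}(b), $\bigcup K$ is a proper coloring of all of $\R^n$. This proves (i).

For (ii), suppose that $p$ forces over $W$ that $\tau$ is a nonmeager subset of $\R^{n+1}$. We find a stronger condition forcing that $\tau$ contains a rectangle.

Choose a real $a$ that codes an enumeration of $p$ and such that $\tau$ is definable in $W$ from $a$ and ordinals. Let $M=L[a]$. Apply Lemma~\ref{basic}(c) to $p$ inside $M$, obtaining a coloring $c\in M$ of $\R^n\cap M$. This group is countable in $W$, so $c\in P$ and $c\le p$. As an element of $L[a]$, the condition $c$ is also definable in $W$ from $a$ and ordinals. So the following statement about $W$ needs only $a$ and ordinals as parameters:
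\[
\varphi(x,e):\quad\text{the real $e$ codes an enumeration of some $q\le c$ with $q\Vdash\check x\in\tau$.}
\]

The points of $\R^{n+1}$ that are not Cohen over $M$ form a meager set in $W$. So $c$ forces that $\tau$ contains a Cohen point over $M$. Hence $W\models\varphi(x,e)$ for some $x$ Cohen over $M$ and some real $e$.

By (S3), $e\in M[x][h]$ for an $M[x]$-generic filter $h$ on some $Q=\Coll(\omega,{<}\lambda)$ with $\lambda<\kappa$. Let $\dot e\in M$ be a name for $e$ in the product of Cohen forcing and $Q$. By the equivalence in (S3) and the forcing theorem over $M$, there is a condition $(U,r)$ in this product such that
\begin{equation}\label{copy}
W\models\varphi(x',\dot e[x',h'])
\quad\text{for every $M$-generic pair $(x',h')$ with $x'\in U$ and $r\in h'$.}
\end{equation}

Choose a rectangle $(x_0,x_1,x_2,x_3)$ in the box $U$ that is generic over $M$. Then choose $(h_0,h_1,h_2,h_3)$ generic for $Q^4$ over $M[x_0,x_1,x_2,x_3]$, with $r\in h_i$ for all $i$. By \eqref{copy}, the real $\dot e[x_i,h_i]$ codes a condition $p_i\le c$ that forces $\check x_i\in\tau$. Its domain satisfies
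\[
D_c=\R^n\cap M\subseteq D_{p_i}\subseteq\R^n\cap M[x_i][h_i].
\]
Properties (A) and (B) pass to subgroups containing $D_c$, so by Lemma~\ref{AB} they hold for the groups $D_{p_i}$. By Lemma~\ref{amalg}, the conditions $p_i$ have a common lower bound. It lies below $p$ and forces that $\tau$ contains the rectangle $\{x_0,x_1,x_2,x_3\}$. This proves (ii) and the theorem. \qed

\section{The inaccessible cardinal is necessary}\label{nec}

The classical pigeonhole argument that derives CH from a proper coloring also shows that Theorem~\ref{main} is an equiconsistency.

\begin{proposition}[ZF+DC]
Let $n\ge2$. If the chromatic number of $\Gamma_n$ is countable and that of $\Gamma_{n+1}$ is not, then $\omega_1$ is inaccessible in $L$.
\end{proposition}

\begin{proof}
By DC, $\omega_1$ is regular. If it is not inaccessible in $L$, then it is a successor cardinal there, so $\omega_1=\omega_1^{L[a]}$ for some real $a$. Hence there is a sequence $(r_\xi)_{\xi<\omega_1}$ of distinct reals.

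Restricting a coloring of $\R^n$ to a plane gives a proper coloring $\chi\colon\R^2\to\omega$. Assign to each $s\in\R$ the lexicographically least triple $(\xi,\eta,m)$ with $\xi<\eta<\omega_1$ and $\chi(s,r_\xi)=\chi(s,r_\eta)=m$. Two distinct reals with the same triple would give a monochromatic rectangle. So $\R$ has an enumeration of length $\omega_1$.

Let $A\subseteq\omega_1$ code this enumeration. Then $L[A]$ contains every real, hence computes $\omega_1$ correctly, and satisfies ZFC+CH. Lemma~\ref{basic}(c), applied in $L[A]$ in dimension $n+1$, gives a proper countable coloring of $\R^{n+1}$. This is a contradiction.
\end{proof}

\end{document}
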